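\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\GCO}{\mathcal{GCO}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\vw}{\mathrm{vw}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\hub}{\mathrm{hub}}

\title{Finite Query Entailment for Two-Variable Logic\\ with Counting and Nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that entailment of positive existential queries over finite structures is decidable for the guarded two-variable fragment with counting and nominals, and for the description logics $\mathcal{ALCHOIQ}b$ and $\mathcal{SOIQ}$. Finite countermodels can be taken of size linear in the database, and their cardinalities form an effectively semilinear set. For $\mathcal{ALCHOIQ}b$, both finite and unrestricted entailment have co-NP-complete data complexity. The unrestricted bound survives the addition of keys, whereas a single key makes finite entailment undecidable.
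\end{abstract}

\section{Background}
\label{sec:background}

Let $\cC^2$ be two-variable first-order logic with counting quantifiers. A \emph{database} $\Delta$ is a finite set of ground literals, and a \emph{query} $q$ is a sentence built from atoms using $\wedge$, $\vee$ and $\exists$, with any number of variables. Given a further sentence $\phi$, a \emph{countermodel} is a model of $\Delta\cup\{\phi,\neg q\}$. The \emph{entailment problem} asks whether there is no countermodel, and the \emph{finite entailment problem} asks whether there is no finite one. Their \emph{data complexity} is measured with $\phi$ and $q$ fixed.

Pratt-Hartmann~\cite{ph05} placed satisfiability and finite satisfiability for $\cC^2$ in NEXPTIME by summarizing a model as a solution of a system of linear constraints. Such a summary forgets cycles, which queries can detect, and both entailment problems are in fact undecidable for $\cC^2$. For the guarded subfragment $\GC^2$ they are decidable, with co-NP-complete data complexity~\cite{ph09}. However, $\GC^2$ has no \emph{nominals}: it cannot say that a predicate has exactly one instance. Without nominals, one can remove short cycles by taking many copies of a model and exchanging edges between them. With nominals, counting quantifiers can force unnamed elements to be unique as well, and such elements cannot be copied.

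This is the combination of nominals, inverses and counting found in the description logic $\mathcal{ALCHOIQ}b$ and in the ontology language OWL~DL. Rudolph and Glimm~\cite{rg10} proved that unrestricted entailment is decidable for $\mathcal{ALCHOIQ}b$. Their proof builds infinite countermodels by a limit process and gives no complexity bound. The problem is co-N2EXPTIME-hard~\cite{gkl11}, and the co-NP data complexity bounds of~\cite{oce08,ph09} require one of the three features to be absent. The known results on finite entailment have the same limitation~\cite{ph09,bgo14,gim18,bk22}. In particular, Gogacz, Ib\'a\~nez-Garc\'ia and Murlak~\cite{gim18} decided it for $\mathcal{SOI}$, $\mathcal{SOF}$ and $\mathcal{SIF}$, and left $\mathcal{SOIF}$ open; for $\mathcal{SHOIF}$ it is undecidable (Rudolph~\cite{rudolph16}). To our knowledge, it has remained open even for $\mathcal{ALCOIF}$, the basic logic with all three features.

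We show that finite entailment is decidable for $\GC^2$ with nominals. The result extends to transitive predicates of the sort allowed in $\mathcal{SOIF}$, which answers the question of~\cite{gim18}. It also holds for the whole of $\cC^2$, provided that $\phi$ bounds the out-degree of the predicates in the query. In all these cases finite countermodels can be taken of size linear in $\Delta$, so the data complexity is co-NP-complete (Theorem~\ref{theo:fin}). Their cardinalities form an effectively semilinear set (Theorem~\ref{theo:spectra}); without queries, this is a theorem of Kopczy\'nski and Tan~\cite{kt15}. In the absence of transitive predicates, we also obtain co-NP data complexity for unrestricted entailment, even with keys (Theorem~\ref{theo:gen}). One key makes the finite problem undecidable (Theorem~\ref{theo:key}). We do not determine the exact combined complexity.

The proof first isolates a bounded set of elements, outside which every element has a substitute occurring very many times. The aim of confining the `new nominals' to a finite set is that of Rudolph and Glimm; we need a computable bound, and substitutes numerous enough to be assembled into finite structures. The assembly uses several known devices: messages and linear equations~\cite{ph05}, kings and their court~\cite{gkv97}, exchanges of edges~\cite{ph09}, products with groups of large girth~\cite{otto04}, and truncated histories~\cite{rosati11,bgo14}.

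Throughout, structures are at most countable and predicates are unary or binary. Equality is written $\approx$. Individual constants may occur in $\Delta$ and $q$, but not in $\phi$. The predicates of $\Delta$, other than $\approx$, are assumed to occur in $\phi$ or $q$. We write $|q|\geq 1$ for the number of occurrences of atoms in $q$.

\section{Preliminaries}
\label{sec:prelim}

We take $\exists_{\geq C}$ ($C\geq1$) as the only primitive quantifiers of $\cC^2$. A \emph{cross atom} has the form $r(x,y)$ or $r(y,x)$, where $r$ is not $\approx$. A \emph{guard} is a non-empty disjunction of cross atoms. A $\cC^2$-sentence belongs to $\GCO^2$ if, in each subformula $\exists_{\geq C}v\,\psi$, either $\psi$ has at most one free variable or $\psi$ is the conjunction of a guard and another formula. Thus $\GCO^2$ contains the sentences $\exists_{=1}x\,P(x)$ which define nominals. We say that $\phi$ \emph{bounds} the predicate $r$ if it has a conjunct $\forall x\exists_{\leq C}y\,r(x,y)$.

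\begin{definition}
\label{def:admissible}
The pair $(\phi,q)$ is \emph{admissible} in each of the following cases.
\begin{description}
\item[(G)] $\phi\in\GCO^2$.
\item[(B)] $\phi\in\cC^2$, and $\phi$ bounds every binary predicate of $q$ other than $\approx$.
\item[(T)] $\phi\in\GCO^2$, and certain predicates $t$ are required to be transitive in all countermodels. These occur in $\phi$ only as the guards of subformulas $\exists y(t(x,y)\wedge\psi(y))$ and $\exists y(t(y,x)\wedge\psi(y))$, up to exchanging $x$ and $y$. They may occur freely in $\Delta$ and $q$.
\end{description}
\end{definition}

We use a variant of Scott normal form which is valid over domains of every size. Writing $F_i$ for $f_i(x,y)\wedge x\not\approx y$, it is
\begin{equation}
\label{eq:nf}
\phi^*:=\forall x\,\alpha\wedge\forall x\forall y(\beta\vee x\approx y)\wedge
\bigwedge_{1\leq i\leq m}\forall x\bigl(\exists_{\leq1}y\,F_i\wedge(D_i(x)\leftrightarrow\exists y\,F_i)\bigr),
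\end{equation}
where $m\geq1$, the $D_i$ are unary predicates, and $\alpha(x)$ and $\beta(x,y)$ contain neither quantifiers nor equality.

Our terminology for types follows~\cite{ph05}. The \emph{1-type} of an element, and the \emph{2-type} $\tp[a,b]$ of two distinct elements, are the sets of equality-free literals they satisfy. A 2-type $\tau$ includes 1-types $\tp_1(\tau)$ and $\tp_2(\tau)$, and exchanging its variables gives $\tau^{-1}$. It is a \emph{message-type} if it contains some $f_i(x,y)$. It is \emph{invertible} if both $\tau$ and $\tau^{-1}$ are message-types, and \emph{silent} if neither is. When $\tp[a,b]$ is a message-type, $a$ \emph{sends a message} to $b$. In a model of $\phi^*$, each element sends at most $m$ messages.

\begin{definition}
Let $Q$ be a set of binary predicates. A 2-type is \emph{allowed} if it entails $\beta(x,y)\wedge\beta(y,x)$. It is \emph{blank} if it is silent and falsifies every cross atom with predicate in $Q$. Two 1-types form a \emph{free pair} if they are the 1-types of some allowed blank 2-type. We call $\phi^*$ \emph{$Q$-tame} if the 1-types of every allowed silent 2-type form a free pair.
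\end{definition}

\begin{lemma}
\label{lma:nf}
Suppose that $\phi\in\GCO^2$, or that $\phi\in\cC^2$ bounds every predicate in $Q$. We can compute a $Q$-tame sentence $\phi^*$ of the form~\eqref{eq:nf} such that $\phi^*\models\phi$ and every model of $\phi$ expands to a model of $\phi^*$.
\end{lemma}
\begin{proof}
Take an innermost quantified subformula, say $\exists_{\geq C}y\,\psi(x,y)$. Replace it by a new atom $P(x)$, and introduce new predicates $f_i$, $D_i$ ($1\leq i\leq C$). Add to $\beta$ the conjuncts
\[
f_i(x,y)\rightarrow\psi,\qquad
\neg(f_i(x,y)\wedge f_j(x,y))\ \ (i<j),\qquad
\psi\rightarrow\bigwedge_iD_i(x)\vee\bigvee_if_i(x,y).
\]
The number of $D_i$ true of $a$ is then the smaller of $C$ and the number of $b\neq a$ satisfying $\psi(a,b)$. Add to $\alpha$ that $P(x)$ holds exactly when at least $C$ of $D_1(x),\ldots,D_C(x),\psi(x,x)$ hold. Equalities in these conjuncts can be replaced by their truth-values. Repeat until $\phi$ is a Boolean combination of atoms standing for sentences, and add this combination, written in the variable $x$, to $\alpha$. Only tameness remains to be secured.

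If $\phi\in\GCO^2$, each $\psi$ encountered either is guarded or has no cross atoms. Hence an allowed silent 2-type remains allowed when all its cross atoms are made false. In the other case, for each $r\in Q$, with bound $C$, introduce $C$ further pairs $f_i$, $D_i$ and add $r(x,y)\rightarrow\bigvee_if_i(x,y)$ to $\beta$. Every allowed silent 2-type is then blank.
\end{proof}

We now fix a $Q$-tame sentence $\phi^*$, a finite signature $\Sigma$ containing $Q$ and all predicates under discussion, and an integer $n\geq2$. Numbers said to be computable are computable uniformly from these data.

\begin{definition}
\label{def:approxS}
Let the structures $\fA$ and $\fB$ induce the same substructure on a set $Z$. We say that $\fB$ \emph{approximates $\fA$ over $Z$} if every $X\subseteq B$ with $|X|\leq n$ has a map into $A$ which fixes $X\cap Z$ pointwise and preserves 1-types and true atoms with predicates in $Q$.
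\end{definition}

\begin{remark}
\label{rem:query}
An approximation over $Z$ is an approximation over every subset of $Z$. Suppose that $Z$ contains the denotations of all constants, that $Q$ contains the binary predicates of $q$, and that $n\geq2|q|$. If $\fA$ satisfies $\Delta$ and $\neg q$, then so does $\fB$.
\end{remark}

To construct approximations, we record messages as moves in a labelled graph. Invertible messages will correspond to permutations, and the others to arbitrary functions.

\begin{notation}
There are $\ell=5m$ \emph{letters}: the \emph{reversible} letters $g_1,\ldots,g_{2m}$, $g_1^{-1},\ldots,g_{2m}^{-1}$, and the \emph{pointers} $p_1,\ldots,p_m$. Let $L$ be the number of words of length at most $n$ in these letters, and let $R=(m+1)(2m+1)2^{|\Sigma|}$.
\end{notation}

\begin{definition}
A \emph{colour} consists of a 1-type $\pi$ entailing $\alpha$; a \emph{badge} in $\{0,\ldots,R\}$; a set of \emph{active} letters; and, for each active $s$, a badge $j_s$ and an allowed message-type $\mu_s$ with $\tp_1(\mu_s)=\pi$. We require that $\mu_s$ be invertible exactly when $s$ is reversible. We also require that the number of active $s$ with $f_i(x,y)\in\mu_s$ be $1$ if $D_i(x)\in\pi$, and $0$ otherwise. The finite set of all colours is denoted $\Lambda$.
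\end{definition}

\begin{definition}
A \emph{network} is a set $A$ with a colouring $A\rightarrow\Lambda$ and a partial map $a\mapsto as$ for each letter $s$, such that $ag_i=b$ if and only if $bg_i^{-1}=a$. It is \emph{total} if all these maps are total. Elements with a positive badge are \emph{royal}.

The \emph{edges} of $A$ are the triples $(a,s,as)$ where $s$ is some $g_i$ or $p_i$. An edge $(a,g_i,b)$ is \emph{traversed} by the \emph{moves} $(a,g_i)$ and $(b,g_i^{-1})$; an edge $(a,p_i,b)$ is traversed only by the move $(a,p_i)$. An edge is \emph{active} if it is traversed by a move $(a,s)$ with $s$ active at $a$. A \emph{homomorphism} is a map preserving colours and edges.
\end{definition}

Subsets of a network induce networks in the obvious way. When speaking of paths, cycles and connectedness, we regard a network as an undirected multigraph; so loops and double edges count as cycles.

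\begin{definition}
A network is \emph{legal} if the following conditions hold.
\begin{description}
\item[(N1)] If $s$ is active at $a$ and $b=as$, then $b\neq a$, and $b$ has 1-type $\tp_2(\mu_s(a))$ and badge $j_s(a)$. If $s$ is also reversible, then $s^{-1}$ is active at $b$ and $\mu_{s^{-1}}(b)=\mu_s(a)^{-1}$.
\item[(N2)] At most one active edge joins any two elements.
\item[(N3)] No two elements have the same positive badge.
\item[(N4)] For all $a$, $b$, unless $a=b$ is royal, either their 1-types form a free pair, or one of them has an active letter $s$ such that $j_s$ is positive and is the badge of the other.
\end{description}
A legal network \emph{annotates} a structure on the same set if each element has the 1-type given by its colour; $\tp[a,as]=\mu_s(a)$ whenever $s$ is active at $a$ and $as$ is defined; and any two distinct elements not joined by an active edge have an allowed silent 2-type.
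\end{definition}

\begin{lemma}
\label{lma:annotate}
A structure satisfies $\phi^*$ if and only if some total network annotates it.
\end{lemma}
\begin{proof}
Suppose a total network annotates $\fA$. The first two conjuncts of~\eqref{eq:nf} clearly hold. If $a$ sends a message to $b$, then an active edge joins them. If this edge is traversed by $(b,s)$ with $s$ active at $b$, then $\mu_s(b)$ is invertible, so $s$ is reversible and $s^{-1}$ is active at $a$. The recipients of messages from $a$ are therefore the elements $as$ with $s$ active at $a$. These are distinct by (N1) and (N2). The remaining conjuncts now follow from the definition of a colour.

Conversely, let $\fA\models\phi^*$. The pairs with invertible 2-types form a graph of degree at most $m$. Partition it greedily into $2m$ matchings. Let $g_i$ exchange the ends of each pair in the $i$th matching and fix all other elements. For each such pair, make $g_i$ active at one end and $g_i^{-1}$ at the other. Assign the non-invertible messages sent by each element to distinct active pointers leading to their recipients, and let unused pointers fix that element.

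Call an element a \emph{king} if its 1-type is realized at most $2m+1$ times. Give distinct positive badges to the kings and the recipients of their messages, at most $R$ elements in all, and give badge $0$ to the rest. Reading off $\mu_s$ and $j_s$ completes the colouring, and only (N4) needs checking.

Suppose the 1-types of $a$ and $b$ do not form a free pair. By tameness, no two elements with these 1-types have a silent 2-type. If neither $a$ nor $b$ is a king, choose $2m+2$ elements of each 1-type. They give at least $(2m+2)(2m+1)$ ordered pairs of distinct elements, of which at most $2m(2m+2)$ carry a message in either direction, a contradiction. So one of $a$, $b$ is a king. If $a=b$, it is royal. Otherwise one sends a message to the other, and the recipient is royal.
\end{proof}

\begin{definition}
\label{def:approxN}
Let the networks $A$ and $B$ induce the same network on $Z$. We say that $B$ \emph{approximates $A$ over $Z$} if $B$ is total, $B\setminus Z$ has no royal elements, and every $X\subseteq B$ with $|X|\leq n$ has a homomorphism to $A$ fixing $X\cap Z$ pointwise.
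\end{definition}

\begin{lemma}
\label{lma:transfer}
Suppose that the network $A$, not necessarily total, annotates $\fA$, and that $B$ approximates $A$ over $Z$. Then $B$ annotates a model $\fB$ of $\phi^*$ which approximates $\fA$ over $Z$, by means of the same maps. Any two distinct elements of $\fB$ have a blank 2-type unless they both lie in $Z$ or are joined by an active edge.
\end{lemma}
\begin{proof}
A violation of (N1) or (N2) in $B$ involves at most two elements and is carried by a homomorphism to a violation of one of them in $A$. Condition (N3) holds because the royal elements lie in $Z$. For (N4), choose elements of $A$ with the same colours as $a$ and $b$. If these are one and the same royal element, then so are $a$ and $b$, by (N3); otherwise use (N4) in $A$. Thus $B$ is legal.

Assign 1-types according to the colours, and 2-types along active edges according to the $\mu_s$. By (N1) and (N2) there are no clashes. Give the other pairs within $Z$ their 2-types in $\fA$, which are allowed and silent. Let $a$, $b$ be any remaining pair. If $j_s(a)$ were the positive badge of $b$, then $as=b$ by totality, (N1) and (N3), and an active edge would join them. The same holds with $a$ and $b$ exchanged. So by (N4) we can give the pair an allowed blank 2-type.

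Now $B$ annotates $\fB$, and $\fB\models\phi^*$ by Lemma~\ref{lma:annotate}. A true cross atom with predicate in $Q$ lies within $Z$ or on an active edge. Either way, the homomorphisms of Definition~\ref{def:approxN} preserve it.
\end{proof}

\section{Views and kernels}
\label{sec:views}

We look for a bounded set $K$ of elements which are never copied, and to which copies of other elements may point. There is a circularity to overcome. Naming the elements of $K$ distinguishes elements which previously looked alike; some of these become rare and must be named in turn. This process need not stop within any bounded number of rounds. We shall see that it can be broken off early, because an element may be replaced by one which sees fewer names.

\begin{definition}
Let $A$ be a network, $K\subseteq A$ and $j\leq n$. Suppose $aw$ is defined for all words $w$ of length at most $j$. The \emph{$K$-view of $a$ of depth $j$}, written $\vw_K^j(a)$, assigns to each such $w$ the colour of $aw$, together with the element $aw$ itself if $aw\in K$. In the latter case the view \emph{names} that element at $w$. The \emph{weight} of a view is the number of words at which it names an element.

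For views of equal depth, possibly relative to different sets, write $\sigma\preceq\tau$ if they assign the same colours and, whenever $\sigma$ names an element at $w$, $\tau$ names the same element at $w$.
\end{definition}

We omit $K$ when it is clear, and the depth when it is $n$. If $|K|\leq k$, there are at most $v(k)=(|\Lambda|(k+1))^L$ different $K$-views.

\begin{remark}
\label{rem:shift}
The relation $\preceq$ is a partial order, and a strictly smaller view has strictly smaller weight. If $\vw^j(a)\preceq\vw^j(b)$ with $j\geq1$, then $\vw^{j-1}(a)\preceq\vw^{j-1}(b)$, and $\vw^{j-1}(as)\preceq\vw^{j-1}(bs)$ for every letter $s$.
\end{remark}

\begin{definition}
Let $\Phi:\bbN\rightarrow\bbN$. A \emph{$\Phi$-kernel} of a total network $A$ is a finite set $K$, containing all royal elements, such that for every $a\notin K$ some $\sigma\preceq\vw_K(a)$ is the $K$-view of more than $\Phi(|K|)$ elements.
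\end{definition}

\begin{lemma}
\label{lma:kernel}
Given a computable non-decreasing $\Phi$, we can compute $\kappa$ such that every total legal network has a $\Phi$-kernel with at most $\kappa$ elements.
\end{lemma}
\begin{proof}
Put $k_0=R$ and $k_{i+1}=k_i+v(k_i)\Phi(k_i)$. Let $K_0$ be the set of royal elements. Given $K_i$, call a $K_i$-view \emph{large} if it belongs to more than $\Phi(k_i)$ elements, and form $K_{i+1}$ by adding to $K_i$ all elements whose $K_i$-view is not large. Then $|K_i|\leq k_i$. Let $\cM_i$ be the set of $\preceq$-minimal large $K_i$-views.

Suppose $\cM_{i+1}=\cM_i$. If $a\notin K_{i+1}$, its $K_i$-view is large, so for some $\sigma\in\cM_i$ we have
\[
\sigma\preceq\vw_{K_i}(a)\preceq\vw_{K_{i+1}}(a).
\]
Since $\sigma\in\cM_{i+1}$, it is the $K_{i+1}$-view of more than $\Phi(k_{i+1})$ elements. Hence $K_{i+1}$ is a $\Phi$-kernel.

Suppose instead that $\cM_{i+1}\neq\cM_i$, and let $j$ be the least weight at which these sets differ. Let $\tau\in\cM_{i+1}$ have weight $j$. Erasing from $\tau$ the names outside $K_i$ gives a large $K_i$-view, so $\sigma\preceq\tau$ for some $\sigma\in\cM_i$. If $\sigma\neq\tau$, then $\sigma$ has weight less than $j$ and so lies in $\cM_{i+1}$, contradicting the minimality of $\tau$. Thus $\tau\in\cM_i$. It follows that $\cM_{i+1}$ has strictly fewer members of weight $j$ than $\cM_i$.

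Let $\bar c_i\in\bbN^{L+1}$ list the numbers of members of $\cM_i$ of weights $0,\ldots,L$. We have shown that $\bar c_0,\bar c_1,\ldots$ decreases lexicographically until a kernel is found. Consider all strictly decreasing finite sequences in $\bbN^{L+1}$ whose $i$th term has entries at most $v(k_i)$. They form a finitely branching tree with no infinite branch. This tree is finite and does not depend on the network, and we can compute its height $H$ by exhaustive search. Take $\kappa=k_H$.
\end{proof}

The next lemma says when replacing elements by others with smaller views yields an approximation.

\begin{notation}
\label{not:faithful}
Let $A$ be a network and $K\subseteq Z\subseteq A$. Let $U$ be a total network which induces the same network on $Z$ and has no royal elements outside $Z$. Let $h:U\rightarrow A$ preserve colours and fix $Z$ pointwise, and suppose $\vw_K(h(u))$ is defined for all $u$. A move $(u,s)$ of $U$ is \emph{faithful} if
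\[
\vw^{n-1}(h(us))\preceq\vw^{n-1}(h(u)s).
\]
We obtain $U^\circ$ from $U$ by deleting all edges within $Z$ and all pointer edges ending in $K$.
\end{notation}

\begin{lemma}
\label{lma:tree}
In this situation, suppose that all pointer moves are faithful. Suppose also that every connected set $X$ of at most $n$ elements of $U^\circ$ induces a tree in $U^\circ$, with a root $x$ such that $X\cap Z\subseteq\{x\}$ and every edge of the tree is traversed away from $x$ by a faithful move. Then $U$ approximates $A$ over $Z$.
\end{lemma}
\begin{proof}
If reading a word $w$ from $x$ uses only faithful moves, and $|w|\leq n$, then
\begin{equation}
\label{eq:faithful}
\vw^{n-|w|}(h(xw))\preceq\vw^{n-|w|}(h(x)w).
\end{equation}
This follows by induction on $|w|$. Indeed, with $j=n-|ws|$, faithfulness and Remark~\ref{rem:shift} give $\vw^j(h(xws))\preceq\vw^j(h(xw)s)\preceq\vw^j(h(x)ws)$.

Given a set of at most $n$ elements of $U$, split it into its components in $U^\circ$. On a component with root $x$, put $\eta(xw)=h(x)w$, where $w$ is the word read along the tree. This map preserves the tree edges by construction, and colours by~\eqref{eq:faithful}. Elements of $Z$ are roots, so $\eta$ fixes them and preserves the edges within $Z$. Finally, suppose that $(xw)p=k\in K$ for a pointer $p$. As $|wp|\leq n$ and $h(k)=k$, \eqref{eq:faithful} gives $h(x)wp=k$. So this edge is preserved too.
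\end{proof}

\section{Deciding finite entailment}
\label{sec:fin}

In a finite network, the numbers of elements with the various views are tied together by the permutations. For the next definition and lemma, let $A$ be a finite, total, legal network, and let $K\subseteq A$ contain its royal elements.

\begin{definition}
The \emph{kind} of a reversible edge $(a,g,b)$ is $(g,\vw^{n-1}(a),\vw^{n-1}(b))$. A set $X\subseteq A$ is \emph{balanced} if, for each kind, as many edges of that kind start in $X$ as end in $X$. The \emph{shape} of $X$ is the vector counting its elements of each view. The \emph{census} $\cen(X)$ of a finite set, network or structure is the vector counting its elements of each 1-type.
\end{definition}

\begin{remark}
\label{rem:balance}
The view of an element determines the kinds of the reversible edges which start and end there. So $X$ is balanced exactly when its shape solves a certain homogeneous linear system with coefficients in $\{-1,0,1\}$. The set $A$ itself is balanced.
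\end{remark}

Put $\gamma=L!$. The following construction keeps a balanced set $Z$ and replaces the rest of $A$ by copies of other balanced sets.

\begin{lemma}
\label{lma:build}
Let $Z$ be a non-empty balanced set with $K\subseteq Z\subseteq A$. Let $Y_1,\ldots,Y_r$ be disjoint balanced subsets of $A\setminus K$, with union $Y$. Suppose that
\begin{enumerate}
\item[(a)] every element of $A\setminus Z$ has the same view as some element of $Y$;
\item[(b)] for every $a\in A\setminus K$ there is $y\in Y$ with $\vw(y)\preceq\vw(a)$.
\end{enumerate}
Then there is $M\leq|Z|\,(\ell(\gamma|Y|+1))^{3n+3}$ such that, for all $M_1,\ldots,M_r\geq M$, some finite network with census $\cen(Z)+\gamma\sum_jM_j\,\cen(Y_j)$ approximates $A$ over $Z$.
\end{lemma}
\begin{proof}
Every element $u$ which we construct will have an image $h(u)\in A$, whose colour it takes. Call an edge $(u,g,u')$ \emph{matched} if the $g$-edge of $A$ starting at $h(u)$ and the $g$-edge of $A$ ending at $h(u')$ have the same kind. Both moves traversing a matched edge are faithful.

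\medskip\noindent
\textbf{Step 1} (A network without short cycles). Let $g$ range over $g_1,\ldots,g_{2m}$. Since the $Y_j$ are balanced, there is a permutation $\rho_g$ of $Y$, preserving each $Y_j$, such that the $g$-edges starting at $y$ and ending at $\rho_g(y)$ always have the same kind.

Let $\Gamma$ be the symmetric group on a set of $L$ points which includes the reduced words of length at most $n$ in the reversible letters. Right multiplication by $g$ in the free group is a partial injection on these words; extend it to $\hat g\in\Gamma$. A non-empty reduced word of length at most $n$ in the $\hat g$ and their inverses moves the empty word, and so is not the identity.

Let $J=Y\times\Gamma$, with $(y,z)g=(\rho_g(y),z\hat g)$ and $h(y,z)=y$, and with no pointer edges for the moment. Then $|J|=\gamma|Y|$, all edges of $J$ are matched, and $J$ has no cycle of length at most $n$.

\medskip\noindent
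\textbf{Step 2} (Completing the permutations on $Z$). Start with $Z$ and the reversible edges of $A$ within it, and let $h$ fix $Z$. Since $Z$ is balanced, the reversible edges $(a,g,a')$ leaving $Z$ can be paired off with edges $(b',g,b)$ of the same kind entering $Z$. For each such pair take a fresh copy of $J$. By (a), it has an element $c'$ with $\vw(h(c'))=\vw(a')$. Delete the edge $(c,g,c')$ of this copy which ends at $c'$, and insert $(a,g,c')$ and $(c,g,b)$. Both new edges are matched. Call the resulting network $C$; its reversible letters act as permutations.

Each copy of $J$ is attached by just two edges, and a path within it from $c'$ to $c$ has more than $n$ elements. So, once edges within $Z$ are disregarded, every cycle of $C$, and every path between distinct elements of $Z$, has more than $n$ elements.

\medskip\noindent
\textbf{Step 3} (Adding the pointers). Take $C$ and $J$ to be disjoint. For $u\in C\cup J$ and a pointer $p$, call $(u,p)$ \emph{closed} if $h(u)p\in K$, or if $u\in Z$ and $h(u)p\in Z$. Otherwise call it \emph{open}, and use (b) to choose $\nu(u,p)\in J$ with $\vw(h(\nu(u,p)))\preceq\vw(h(u)p)$.

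A \emph{history} is a non-empty finite sequence of pairs $(u,p)$, with $u\in C$ in the first entry and $u\in J$ in all others. Let $U$ consist of $C$ and, for each history $\omega$, a copy $\{\omega\}\times J$ of $J$, called a \emph{sheet}. We also write $u\in C$ as $(\varepsilon,u)$, and regard it as having a history of length $0$. Put $h(\omega,u)=h(u)$ and
\[
(\omega,u)p=
\begin{cases}
h(u)p\in Z&\text{if $(u,p)$ is closed,}\\
(\omega\cdot(u,p),\,\nu(u,p))&\text{if $(u,p)$ is open.}
\end{cases}
\]
We are in the situation of Notation~\ref{not:faithful}, and every move is faithful.

The pointer edges of $U^\circ$ are exactly the open ones. None ends in $C$. At most one ends in any sheet, and it comes from the sheet (or from $C$) obtained by dropping the last entry of the history. So these edges are bridges, and any cycle of $U^\circ$, or simple path between elements of $Z$, lies within $C$ or within one sheet. By Steps~1 and~2, a connected set of at most $n$ elements of $U^\circ$ therefore induces a tree with at most one element of $Z$. Root it at that element if there is one, and otherwise at an element with shortest history. All its pointer edges then lead away from the root. By Lemma~\ref{lma:tree}, $U$ approximates $A$ over $Z$.

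\medskip\noindent
\textbf{Step 4} (Making the network finite). Call two histories \emph{equivalent} if they are equal, or if both have length at least $2n$, their lengths are congruent modulo $n+1$, and their last $n$ entries agree. Appending an entry preserves equivalence. Identifying sheets with equivalent histories therefore gives a total network $B$.

We claim that every set $X$ of at most $n$ elements of $B$ has a homomorphism to $U$ which fixes elements of $C$ and preserves second coordinates. A map with these two properties automatically preserves closed pointer edges. So we may delete those edges and treat each component $X'$ of $X$ separately.

If some element of $X'$ has a history of length at most $n$, then all have histories of length less than $2n$. No identifications affect them, and we use the identity map.

Otherwise, the history of each element of $X'$ has a well-defined length modulo $n+1$, and well-defined last $n$ entries, none of which is a first entry. Some residue modulo $n+1$ does not occur on $X'$. Counting from the next residue assigns to each element a \emph{height} in $\{0,\ldots,n-1\}$, which is constant along reversible edges and increases by one along pointer edges. Fix a history $\omega_0$ of length $1$. Send an element $(\omega,u)$ of height $i$ to $(\omega_0\omega',u)$, where $\omega'$ consists of the last $i$ entries of $\omega$. This preserves both sorts of edge, and the claim follows.

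Composing these homomorphisms with those of Step~3 shows that $B$ approximates $A$ over $Z$.

\medskip\noindent
\textbf{Step 5} (Counting). The network $C$ uses at most $\ell|Z|$ copies of $J$, so $|C|\leq\ell|Z|(|J|+1)$. Every history is equivalent to one of length at most $3n$, so $B$ has at most $\ell|C|(\ell|J|+1)^{3n}$ sheets. It has at least one. Thus $B$ consists of $Z$ and $M$ copies of $J$, where $M$ obeys the stated bound.

In any sheet, the copy of $Y_j\times\Gamma$ is closed under the reversible letters. Add $M_j-M$ duplicates of this set, giving each duplicate element the same pointer targets as its original. Sending duplicates to their originals is a homomorphism onto $B$ which fixes $Z$. Hence the enlarged network approximates $A$ over $Z$, and it has the required census.
\end{proof}

It remains to find small sets $Z$ and $Y$. Recall that a \emph{linear set} has the form $\bar b+\bbN\bar p_1+\cdots+\bbN\bar p_r$, and that a \emph{semilinear set} is a finite union of linear sets. Call such a linear set \emph{$N$-bounded} if all entries of $\bar b,\bar p_1,\ldots,\bar p_r$ are at most $N$.

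\begin{lemma}
\label{lma:small}
Given $e\geq1$, we can compute $N$ such that the following hold for every finite model $\fA$ of $\phi^*$ and every non-empty $E\subseteq A$.
\begin{enumerate}
\item[(i)] Some model of $\phi^*$ with at most $N|E|$ elements approximates $\fA$ over $E$.
\item[(ii)] If $|E|\leq e$, then $\cen(\fA)$ lies in an $N$-bounded linear set, every member of which is the census of a finite model of $\phi^*$ approximating $\fA$ over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the following non-decreasing functions of $k$, writing $v$ for $v(k)$:
\begin{gather*}
b=(v+1)^v,\qquad S=(b+1)^v,\qquad W=(\ell(\gamma Sb+1))^{3n+3},\\
n_0=1,\qquad n_{i+1}=e+\gamma+\gamma Wb\,(S(n_i+\gamma)+e),\qquad \Phi(k)=Sb\,n_S.
\end{gather*}
Annotate $\fA$ by a total network. Take a $\Phi$-kernel $K$ with $|K|\leq\kappa$ from Lemma~\ref{lma:kernel}, and evaluate these functions at $k=|K|$. Note that $\kappa$ does not depend on $E$.

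By a theorem of Pottier~\cite{pottier91}, if an integer matrix has rank $d$ and the absolute values in each row sum to at most $c$, then every componentwise minimal non-zero solution over $\bbN$ of the associated homogeneous system has entries summing to at most $(c+1)^d$. For the system of Remark~\ref{rem:balance}, this is at most $b$. So every non-empty balanced set has a non-empty balanced subset of size at most $b$, whose removal leaves a balanced set. We may therefore partition $A$ into balanced \emph{blocks} of size at most $b$. These have at most $S$ different shapes.

For some $i\leq S$, no shape has a number of blocks lying in the interval $(n_i,n_{i+1}]$. Call a shape, and its blocks, \emph{rare} if that number is at most $n_i$, and \emph{frequent} if it exceeds $n_{i+1}$. Choose one block $Y_j$ of each frequent shape. Let $Z$ be the union of the rare blocks, the blocks meeting $E$, and fewer than $\gamma$ further blocks of each frequent shape. Choose the last so that the number of blocks outside $Z$ with the shape of $Y_j$ is a multiple of $\gamma$, say $\gamma M_j$. Then $Z$ is balanced, and
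\[
|Z|\leq b\,(S(n_i+\gamma)+|E|),\qquad |Y|\leq Sb.
\]

We check the hypotheses of Lemma~\ref{lma:build}. An element of $K$ shares its view with no other element, so its block is rare. Hence $K\subseteq Z$ and $K\cap Y=\emptyset$. Condition (a) holds because all blocks outside $Z$ are frequent. The rare blocks have at most $\Phi(k)$ elements in all, so a view belonging to more than $\Phi(k)$ elements occurs in $Y$. Since $K$ is a $\Phi$-kernel, this gives (b).

Lemma~\ref{lma:build} now supplies $M\leq W|Z|$. By Lemma~\ref{lma:transfer}, every member of the linear set
\[
\Bigl(\cen(Z)+\gamma M\sum_j\cen(Y_j)\Bigr)+\sum_j\bbN\,\gamma\,\cen(Y_j)
\]
is the census of a model of $\phi^*$ approximating $\fA$ over $Z$, and hence over $E$. The smallest of these models has at most $|Z|(1+\gamma WSb)$ elements. If $|E|\leq e$, then
\[
\gamma M_j\geq n_{i+1}-e-\gamma\geq\gamma W|Z|\geq\gamma M,
\]
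so the linear set contains $\cen(\fA)=\cen(Z)+\gamma\sum_jM_j\,\cen(Y_j)$. Both assertions follow on taking $N=b\,(S(n_S+\gamma)+e)(1+\gamma WSb)$, evaluated at $k=\kappa$.
\end{proof}

We now return to admissible pairs. The method of replacing transitive atoms by paths of bounded length is also used in~\cite{gim18}. Here the bound has to survive approximation, which may break up cycles; we arrange this by representing strongly connected components as stars.

\begin{lemma}
\label{lma:reduce}
Given an admissible pair $(\phi,q)$, we can compute $Q$, $n$ and a $Q$-tame $\phi^*$ with the following property. Let $\fA$ be a finite countermodel for some $\Delta$, and let $E\subseteq A$ contain the denotations of the constants. Then $\fA$ has an expansion $\fA^*\models\phi^*$ such that every model of $\phi^*$ approximating $\fA^*$ over $E$ becomes a countermodel on re-interpreting the transitive predicates, if any.
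\end{lemma}
\begin{proof}
Cases (G) and (B) follow from Lemma~\ref{lma:nf} and Remark~\ref{rem:query}. In case (T), let $\theta_1,\ldots,\theta_d$ be the subformulas of $\phi$ with transitive guards, and let $\psi_i$ be the formula following the guard in $\theta_i$. Expand $\fA$ by unary predicates $P_i$ and $P_i'$ defined by $\theta_i$ and $\psi_i$ respectively.

For each transitive predicate $t$, expand $\fA$ further as follows. Write $a<b$ if $t(a,b)$ holds and $t(b,a)$ does not. Define the \emph{rank} of $a$ as
\[
|\{i:\text{some $b<a$ satisfies $P'_i$}\}|-|\{i:\text{some $b>a$ satisfies $P'_i$}\}|,
\]
and record it by unary predicates. Ranks lie in $[-d,d]$ and never decrease along $t$. Let $\up$ consist of the pairs in $t$ along which the rank increases. The relation $t(a,b)\wedge t(b,a)$ is an equivalence on $\{a:t(a,a)\}$. Choose a representative of each class, and let $\hub$ relate each member of a class to its representative. Write $T$ for $\up\cup\hub\cup\hub^{-1}$, so that $T\subseteq t$.

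The expansion satisfies the following statements, which are expressible in $\GCO^2$ without transitive predicates.
\begin{enumerate}
\item The sentences $\phi$ and $\forall y(P_i'(y)\leftrightarrow\psi_i(y))$, with their maximal subformulas $\theta_j$ replaced by $P_j$.
\item Each element has exactly one rank. The rank increases along $\up$ and is constant along $\hub$. The relation $\hub$ is a partial function, and $\hub(x,y)$ implies $\hub(y,y)$.
\item For $\theta_i=\exists y(t(x,y)\wedge\psi_i(y))$: if $T(x,y)$ and $P_i(y)\vee P_i'(y)$, then $P_i(x)$.
\item For the same $\theta_i$: each element satisfying $P_i$ reaches an element satisfying $P_i'$, either by an $\up$-step, or by a $\hub$-step followed by a $\hub^{-1}$-step.
\end{enumerate}
For guards $t(y,x)$, reverse $T$ and $\up$ in 3 and 4. To verify 4, let $a$ satisfy $P_i$, and use finiteness to choose a $<$-maximal $t$-successor $b$ of $a$ satisfying $P'_i$. If $t(b,a)$, then $a$ and $b$ have the same representative. If not, the index $i$ contributes to the second term in the rank of $a$ but not to that of $b$, so $\up(a,b)$. The reversed case is symmetric.

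Let $Q$ consist of the non-transitive binary predicates of $q$ and all the predicates $\up$ and $\hub$. Obtain $\phi^*$ and $\fA^*$ by applying Lemma~\ref{lma:nf} to the conjunction of these statements. Put $\lambda=6d+2$ and $n=(2\lambda+2)|q|$.

Let $\fB\models\phi^*$ approximate $\fA^*$ over $E$. Re-interpret each $t$ in $\fB$ as the transitive closure of $T^{\fB}\cup(t^{\fA}\cap E^2)$. The implication in 3 holds along $t^{\fA}\cap E^2$ too, since 1-types on $E$ are unchanged. So 3 and 4 show that $P_i$ holds exactly where there is a $t$-successor (or $t$-predecessor) satisfying $P'_i$. By 1 and induction on subformulas, $\fB\models\phi$.

By 2, a $T$-path in $\fB$ has at most $2d$ $\up$-steps, and any non-empty run of other steps can be replaced by two steps. So it can be shortened to at most $\lambda$ steps. If its ends lie in $E$, it then maps to a $T$-path in $\fA^*$ with the same ends, which are consequently related by $t^{\fA}$. Hence $t^{\fB}$ and $t^{\fA}$ agree on $E$, and $\fB\models\Delta$.

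It also follows that every pair in $t^{\fB}$ is joined by a path of at most $2\lambda+1$ steps in $T^{\fB}\cup(t^{\fA}\cap E^2)$: go directly from the first element of $E$ on the path to the last. If $q$ held in $\fB$, its witnesses, together with such paths for its transitive atoms, would involve at most $n$ elements. The map of Definition~\ref{def:approxS} would take every step of these paths into $t^{\fA}$, and so $q$ would hold in $\fA$. Thus $\fB\models\neg q$.
\end{proof}

\begin{theorem}
\label{theo:fin}
Given an admissible pair $(\phi,q)$, we can compute $N$ such that every database $\Delta$ with a finite countermodel has one of size at most $N(c+1)$, where $c$ is the number of constants in $\Delta$ and $q$. Hence finite entailment is decidable for admissible pairs. It is in co-NP for each fixed pair, and co-NP-hard for some.
\end{theorem}
\begin{proof}
In a finite countermodel, let $E$ consist of the denotations of the constants and one arbitrary element. Apply Lemma~\ref{lma:reduce}, and then Lemma~\ref{lma:small}(i) with $e=1$. This gives the size bound. For fixed $\phi$ and $q$, a structure of that size can be guessed and checked in polynomial time.

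Hardness is well known. Take $\phi=\forall x\bigvee_{i=1}^3P_i(x)$, and let $q$ say that some $r$-edge has both ends in the same $P_i$. A database listing the edges of a graph has a countermodel exactly when the graph is 3-colourable.
\end{proof}

\begin{remark}
Apart from the height $H$ in Lemma~\ref{lma:kernel}, all our bounds are primitive recursive. The sequences defining $H$ are controlled bad sequences in $\bbN^{L+1}$, so the results of~\cite{ffss11} give an Ackermannian upper bound on $N$.
\end{remark}

\begin{corollary}
\label{cor:dl}
Finite entailment of unions of conjunctive queries is decidable, with co-NP-complete data complexity, for $\mathcal{ALCHOIQ}b$, $\mathcal{SOIF}$ and $\mathcal{SOIQ}$. Transitive roles may occur in the queries, though as usual not in number restrictions.
\end{corollary}
\begin{proof}
The standard translations give pairs as in (G) and (T). A nominal $\{a\}$ becomes a predicate $P_a$, with $\exists_{=1}x\,P_a(x)$ added to $\phi$ and $P_a(a)$ to $\Delta$.
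\end{proof}

The second part of Lemma~\ref{lma:small} describes the cardinalities of all finite countermodels.

\begin{theorem}
\label{theo:spectra}
Let $(\phi,q)$ be admissible, let $\Delta$ be a database, and let $P_1,\ldots,P_k$ be unary predicates. The set of vectors $(|A|,|P_1^{\fA}|,\ldots,|P_k^{\fA}|)$, as $\fA$ ranges over the finite countermodels, is semilinear, and a representation of it can be computed.
\end{theorem}
\begin{proof}
These vectors are linear images of censuses. By Lemma~\ref{lma:reduce} and Lemma~\ref{lma:small}(ii), with $e=c+1$, the set is a union of $N'$-bounded linear sets for a computable $N'$. There are only finitely many such unions, and we can list them. Given two, we can use Presburger arithmetic to decide whether they differ and, if so, to find a vector lying in just one. Inspecting all structures of the size given by that vector eliminates one of the two. Continuing in this way identifies the set.
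\end{proof}

In particular, finite entailment remains decidable if we impose an arbitrary Presburger constraint on the cardinalities of unary predicates.

\section{Deciding entailment}
\label{sec:gen}

When infinite structures are permitted, there is nothing to balance, and Section~\ref{sec:views} does nearly all the work. We can even allow \emph{keys}, that is, sentences
\[
\forall x\forall x'\forall y_1\cdots\forall y_j\Bigl(\bigwedge_{1\leq i\leq j}\bigl(r_i(x,y_i)\wedge r_i(x',y_i)\bigr)\rightarrow x\approx x'\Bigr)\qquad(j\geq1).
\]
That keys hold for free in the tree-like parts of a model was observed by Calvanese, De~Giacomo and Lenzerini~\cite{cdl01}.

Let $(\phi,q)$ be as in (G) or (B), and let $\Theta$ be a finite set of keys, whose predicates, in case (B), are bounded by $\phi$. Countermodels are now required to satisfy $\Theta$. Let $Q$ consist of the binary predicates of $q$ and $\Theta$, and take $\phi^*$ from Lemma~\ref{lma:nf}. Choose $n\geq2|q|$ no smaller than the number of variables in any key.

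\begin{definition}
A \emph{certificate} for $\Delta$ consists of a finite model $\fA$ of $\Delta\cup\Theta\cup\{\neg q\}$, a network annotating it (not necessarily total), and sets $K\subseteq Z\subseteq A$ and $Y\subseteq A$. The set $Z$ must be non-empty and contain the denotations of the constants. The $K$-views of all elements of $Z\cup Y$ must be defined, and satisfy:
\begin{description}
\item[(C1)] each element of $Y$ has the same view as some other element of $Y$;
\item[(C2)] for each $a\in Z\cup Y$ and each letter $s$, either $as\in K$, or there is $y\in Y$ with $\vw^{n-1}(y)\preceq\vw^{n-1}(as)$.
\end{description}
\end{definition}

\begin{lemma}
\label{lma:certeasy}
We can compute $N$ such that every $\Delta$ with a countermodel has a certificate with at most $N(c+1)$ elements, where $c$ is the number of constants.
\end{lemma}
\begin{proof}
Expand the countermodel to a model of $\phi^*$, annotate it, and apply Lemma~\ref{lma:kernel} with $\Phi$ constantly $1$. Let $Z$ consist of the kernel $K$, the denotations of the constants and one arbitrary element. For each $K$-view belonging to more than one element, put two such elements in $Y$. Then (C1) and (C2) hold. Restrict the structure and its annotation to the elements $aw$ with $a\in Z\cup Y$ and $|w|\leq n$. There are at most $L(\kappa+c+1+2v(\kappa))$ of them. The sentences in $\Delta\cup\Theta\cup\{\neg q\}$ are universal, and so remain true.
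\end{proof}

\begin{lemma}
\label{lma:certhard}
If $\Delta$ has a certificate, then it has a countermodel.
\end{lemma}
\begin{proof}
By (C1) and (N3), no element of $Y$ is royal. Also $ys\notin K$ for $y\in Y$ and reversible $s$, since otherwise $s$ would send $y$ and its partner in (C1) to the same element.

Build a total network $U$ from the network induced on $Z$, with $h$ fixing $Z$, by repeatedly treating undefined values $us$ as follows. If $s$ is a pointer and $h(u)s\in K$, put $us=h(u)s$. In every other case $h(u)s\notin K$: for $u\in Z$ because $us$ was undefined, and for $u\notin Z$ because $h(u)\in Y$. We then create a new element $us$, and let $h(us)$ be the element of $Y$ which (C2) provides for $h(u)$ and $s$. The new element takes the colour of $h(us)$; and if $s$ is reversible, we put $(us)s^{-1}=u$.

The graph $U^\circ$ is a forest whose roots are the elements of $Z$. All pointer moves and all moves away from the roots are faithful. By Lemma~\ref{lma:tree}, $U$ approximates $A$ over $Z$. Lemma~\ref{lma:transfer} and Remark~\ref{rem:query} give a model $\fU$ of $\Delta\cup\{\phi,\neg q\}$.

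Suppose that $u\neq u'$ and $b_1,\ldots,b_j$ violate a key in $\fU$. Let $\eta$ be a homomorphism from these elements to $A$ fixing those in $Z$. Since $\fA$ satisfies the key, $\eta(u)=\eta(u')$. So we may assume $u\notin Z$; and by (N1), no active edge joins $u$ and $u'$. Their 2-type is therefore blank, whence no $b_i$ equals $u$ or $u'$.

As $r_i(u,b_i)$ holds, an active edge joins $u$ to $b_i$. The same is true of $u'$. For otherwise $u'$ and $b_i$ would lie in $Z$, and the image of the edge between $u$ and $b_i$ would join them after all. By (N2), the two edges have the same image, and hence the same letter and direction. Since $u\neq u'$, they must be pointer edges ending at $b_i$. But a pointer edge from $u$ ends either in $K$ or at an element receiving no other pointer edge. So $b_i\in K$.

Thus, for each $i$, some pointer $p$ active at $h(u)$ has $r_i(x,y)\in\mu_p$ and $h(u)p=b_i\in K$. These facts are recorded in the view of $h(u)$. Hence $h(u)$ and its partner in (C1) violate the key in $\fA$, a contradiction.
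\end{proof}

\begin{theorem}
\label{theo:gen}
For pairs $(\phi,q)$ as in (G) or (B), with keys $\Theta$ as above, entailment is decidable and has co-NP-complete data complexity. In particular, entailment of unions of conjunctive queries in $\mathcal{ALCHOIQ}b$ has co-NP-complete data complexity.
\end{theorem}
\begin{proof}
Use Lemmas~\ref{lma:certeasy} and~\ref{lma:certhard}. For fixed $\phi$, $q$ and $\Theta$, a certificate can be checked in polynomial time. Hardness follows as in Theorem~\ref{theo:fin}.
\end{proof}

Keys cannot be added to Theorem~\ref{theo:fin}, even though finite satisfiability for $\GC^2$ remains decidable with binary path-functional dependencies~\cite{kph17}. (For keys together with inclusion dependencies of higher arity, a similar divergence between finite and unrestricted entailment was found by Rosati~\cite{rosati11}.)

\begin{theorem}
\label{theo:key}
Finite entailment is undecidable for $\GCO^2$ with one key having $j=2$.
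\end{theorem}
\begin{proof}
Suppose we are given a finite set of tiles, horizontal and vertical compatibility relations, and the sets of tiles permitted along each of the four sides of a square. It is undecidable whether a square of some size can be tiled, by the usual encoding of halting computations (see, e.g.,~\cite{bgg97}). Let $\phi\in\GCO^2$ say the following about two sorts of element, \emph{indices} and \emph{cells}.
\begin{enumerate}
\item Exactly one index is the \emph{origin}. \emph{Successor} is a partial injection from indices to indices other than the origin. An index is \emph{last} exactly when it has no successor.
\item \emph{Row} and \emph{column} are functions from cells to indices. Each cell carries one tile, and satisfies exactly one of the predicates \emph{marked} and \emph{unmarked}.
\item Each index is the row of at most one marked cell, and is the column of some cell whose row is the origin.
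\item \emph{Next} is a partial injection on cells, defined at every cell whose row is not last.
\end{enumerate}
The key says that row and column determine a cell. Let $q$ say that at least one of the following occurs.
\begin{enumerate}
\item[(a)] The column of some unmarked cell is the successor of its row.
\item[(b)] For some cell $z$, some unmarked cell has the same row as $z$, and has the row of $\mathrm{next}(z)$ as its column.
\item[(c)] Two cells with the same row and successive columns, or the same column and successive rows, carry incompatible tiles; or a cell whose row or column is the origin or last carries a tile not permitted on that side.
\end{enumerate}
A tiled square gives a finite countermodel: mark the cells $(i,i+1)$, and let the next cell after $(i,j)$ be $(i+1,j)$.

Conversely, take a finite countermodel, with $I$ indices. The successor chain $k_0,\ldots,k_d$ from the origin ends at a last index. Call a row \emph{full} if it has a cell in every column. By the key, a row has at most $I$ cells, with equality exactly when it is full. Row $k_0$ is full by 3.

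Suppose that row $k_i$ is full, where $i<d$. Its cell in column $k_{i+1}$ is marked, since (a) fails, and so its other cells are unmarked. Since (b) fails, $\mathrm{next}(z)$ lies in row $k_{i+1}$ for every $z$ in row $k_i$. By injectivity, row $k_{i+1}$ has $I$ cells and is full. Thus all the cells $(k_i,k_j)$ exist, and since (c) fails they form a tiled square.
\end{proof}

\end{document}
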